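\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\bF{{\mathbb F}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\Oe{{\rm Oe}}
\def\ii{{\rm i}}

\title{Curves over finite fields\\ close to the Oesterl\'e bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\bF_q$, and let $\Oe_q(g)$ be Oesterl\'e's upper bound for it. We compute the multiplicities of the Frobenius eigenvalues of a curve attaining this bound, and we deduce an analogue of the Feit--Higman theorem: such a curve has at most $q^{5/2}+1$ points, unless it has the zeta function of a Ree curve. Furthermore, by means of an approximate form of the multiplicity formula, we show for every fixed $q$ that $N_q(g)\le \Oe_q(g)-g^{\kappa}$ for all $g$ outside a set of density zero. Here $\kappa$ is any number smaller than an explicit constant $\kappa_q>0$, which tends to $1/3$ as $q$ grows.
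\end{abstract}

{\it Keywords: Curve over a finite field, Oesterl\'e bound, Weil polynomial, Ree curve}

{\it Math. Subj. Class.: 11G20, 14G15, 11R06}

\section{Introduction}\label{sec_1}

In this paper $q$ is a power of a prime $p$, $r=\sqrt q$, and a {\em curve} is a smooth, projective, geometrically irreducible curve over $\bF_q$ of genus $g\ge1$. We write $N_k$ for its number of points over $\bF_{q^k}$, and $N=N_1$. The maximum of $N$ over all curves of genus $g$ is denoted by $N_q(g)$.

For a real number $n>q+1$, let the integer $m\ge2$ and the real number $u\in[0,1)$ be defined by
\begin{equation}\label{eq_mu}
r^m<n-1\le r^{m+1},\qquad n-1=r^m\,\frac{r+u}{1+ru}.
\end{equation}
We call $m$ the {\em level} of $n$. There is a unique $\theta\in[\frac{\pi}{m+1},\frac\pi m)$ such that $\cos\frac{(m+1)\theta}2+u\cos\frac{(m-1)\theta}2=0$, and we set
\begin{equation}\label{eq_gamma}
\gamma(n)=1+n\,\frac{r\cos\theta-1}{q+1-2r\cos\theta}.
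\end{equation}
In the early 1980s, Serre showed how to bound $N$ by combining Weil's theorem with the inequalities $N_k\ge N$. By optimizing this method, Oesterl\'e obtained the following result.

\begin{theorem*}\cite{ser}
A curve with $N>q+1$ rational points has genus $g\ge\gamma(N)$.
\end{theorem*}

The function $\gamma$ is increasing, and we denote its inverse by $\Oe_q$. Thus $N_q(g)\le\Oe_q(g)$. For $q\ge3$, this is the best bound that Serre's method can give \cite{ser}. At level two it is Weil's bound, and at level three it is the bound of Ihara \cite{iha}; see \cite{hp} for a geometric interpretation of all the levels. For fixed $q$ and $g\to\infty$ we have $\Oe_q(g)\sim(r-1)g$, which is the Drinfeld--Vl\u adu\c t bound \cite{dv}. The constant $r-1$ is optimal when $q$ is a square \cite{iha,tvz}.

We call $\delta=\Oe_q(g)-N$ the {\em defect} of a curve. No rounding is involved here. A curve is {\em extremal} if $\delta=0$. The best known extremal curves are the Hermitian, Suzuki and Ree curves, which come from the twisted groups of Lie type of rank one \cite{han,ser}. They have $q^{3/2}+1$, $q^2+1$ and $q^3+1$ points, and they correspond to $\theta=\pi/3$, $\pi/4$ and $\pi/6$, respectively.

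Two questions arise on the sharpness of Oesterl\'e's bound. Are there extremal curves beyond the Ree curves? And, for fixed $q$, does $N_q(g)$ stay within a bounded distance of $\Oe_q(g)$? For many individual pairs $(q,g)$ the bound was lowered by Serre, Lauter and Howe \cite{hl,lau,ser}, and recently Hallouin, Moustrou and Perret \cite{hmp} refined it at level three. To our knowledge, however, no improvement by an unbounded amount was known for any fixed $q$.

Both questions have counterparts for the Moore bound in graph theory. There, the first was answered by Feit and Higman \cite{fh}, Bannai and Ito \cite{bi} and Damerell \cite{dam}. The second corresponds to a question of Bermond and Bollob\'as, recently answered by Garbe \cite{gar}. In the same circle of ideas, Argenti and Siciliano \cite{as} bounded the diameter of the unbalanced distance-biregular graphs with girth deficiency two. They parametrize the eigenvalues by the zeros of a polynomial with four terms, and they show that the multiplicity is a rational function of degree two of the eigenvalue. Hence the eigenvalues are at most quadratic, and reduction modulo primes, as in the work of Fuglister \cite{fug}, bounds their number.

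It turns out that the Frobenius eigenvalues of an extremal curve have this same structure, and that a part of it survives when the defect is small. This allows us to answer both questions in the negative. Set
\[
\kappa_q=1-\frac{2(r+1)}{3r+1}\left(1-\frac{(r-1)^2}{\log q}\,\log\frac q{q-1}\right).
\]
Then $0<\kappa_q<1$, and $\kappa_q\to1/3$ as $q\to\infty$. For $q=2,3,4,5,9$, the first digits of $\kappa_q$ are $0.237$, $0.292$, $0.320$, $0.338$, $0.371$.

\begin{maintheorem*}
Let $q$ be any prime power.
\begin{enumerate}
\item Let $C$ be an extremal curve with $N>q^2+1$. Then, either $q$ is a square and $N\le q^{5/2}+1$, or $q$ is an odd power of $3$ and $C$ has the zeta function of the Ree curve. In particular, no extremal curve has more than $q^3+1$ points.
\item Let $0<\kappa<\kappa_q$ and $\varepsilon>0$. Then, the inequality
\[
N_q(g)\le \Oe_q(g)-g^{\kappa}
\]
holds for all but $O\big(G^{\,1-(\kappa_q-\kappa)/2+\varepsilon}\big)$ of the integers $g\le G$. In particular, $\Oe_q(g)-N_q(g)$ is unbounded.
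\end{enumerate}
\end{maintheorem*}

The paper is arranged in the following way. In Section \ref{sec_2} we attach to each $n$ a polynomial with four terms and a quadrature formula on its zeros. In Section \ref{sec_3} we show that the weights of this formula are the multiplicities of the eigenvalues of an extremal curve. Part 1 is proved in Section \ref{sec_4}, by studying the polynomial at the prime $p$. In Section \ref{sec_5} we extend the multiplicity formula to curves with small defect, and in Section \ref{sec_6} we prove Part 2 by comparing two such curves with nearby genera. Section \ref{sec_7} describes what is left open.

The plan of Sections \ref{sec_3} and \ref{sec_4} is taken from \cite{as}. The limit distribution in Section \ref{sec_5} is the one found by Tsfasman and Vl\u adu\c t \cite{tv} for families attaining the Drinfeld--Vl\u adu\c t bound. The use of resultants to constrain the distribution of conjugate algebraic integers goes back to Schur, Siegel and Smyth; see \cite{ser2,smi}.

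\section{Preliminaries and first results}\label{sec_2}

This section is essentially a reformulation of Oesterl\'e's argument \cite{ser}. We give the proofs, since we need the exact formulas.

By Weil's theorem, the Frobenius eigenvalues of a curve are $rz_1,\ldots,rz_{2g}$, where $z_j=e^{\ii\varphi_j}$ and $z_{g+j}=\bar z_j$ for $j\le g$, with {\em Frobenius angles} $\varphi_j\in[0,\pi]$. We set $x_j=2r\cos\varphi_j$. The {\em Weil polynomial} $\prod_{j\le2g}(X-rz_j)$ and the {\em real Weil polynomial} $h(X)=\prod_{j\le g}(X-x_j)$ have integer coefficients, and
\begin{equation}\label{eq_weil}
\sum_{j=1}^{2g}z_j^{\pm k}=r^k+r^{-k}-N_kr^{-k},\qquad k\ge1.
\end{equation}

Fix $n>q+1$, let $m$ and $u$ be as in \eqref{eq_mu}, and set
\[
B(z)=z^m\frac{z+u}{1+uz},\qquad W(z)=(1+uz)(1+B(z))=z^{m+1}+uz^m+uz+1.
\]
We have $B(e^{\ii\varphi})=e^{\ii\Psi(\varphi)}$, where
\begin{equation}\label{eq_psi}
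\begin{aligned}
\Psi(\varphi)&=(m+1)\varphi-2\arg(1+ue^{\ii\varphi}),\\
\Psi'(\varphi)&=m+\frac{1-u^2}{1+2u\cos\varphi+u^2}.
\end{aligned}
\end{equation}
For $0<\varphi<\pi$, the expression $(1+\sin\varphi)u^2+2u\cos\varphi+1-\sin\varphi$ has discriminant zero as a polynomial in $u$, so it is non-negative. This gives
\begin{equation}\label{eq_psibound}
m<\Psi'(\varphi)\le m+1/\sin\varphi .
\end{equation}
Since $\Psi$ increases from $0$ to $(m+1)\pi$ on $[0,\pi]$, the zeros of $W$ are simple. They are the numbers $e^{\pm\ii\vartheta_i}$, where $\Psi(\vartheta_i)=(2i+1)\pi$ and $0\le i\le m/2$. If $m$ is even, then $\vartheta_{m/2}=\pi$. From $0\le\arg(1+ue^{\ii\varphi})<\varphi/2$ we get
\begin{equation}\label{eq_nodes}
\frac{(2i+1)\pi}{m+1}\le\vartheta_i<\frac{(2i+1)\pi}m,\qquad 0\le i<m/2,
\end{equation}
with equality if and only if $u=0$. In particular, $\vartheta_0=\theta$. We put $y_i=2\cos\vartheta_i$, and we say that $i$ is an {\em inner index} if $1\le i<m/2$. There are $\lfloor(m-1)/2\rfloor$ inner indices.

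Finally, we set
\begin{equation}\label{eq_nu}
\begin{aligned}
P(\varphi)&=\frac{q-1}{q+1-2r\cos\varphi}=\sum_{k\in\bZ}r^{-|k|}e^{\ii k\varphi},\\
\nu(\varphi)&=n\,\frac{P(\theta)-P(\varphi)}{\Psi'(\varphi)},
\end{aligned}
\end{equation}
and we write $\nu_\zeta=\nu(\varphi)$ for a zero $\zeta=e^{\ii\varphi}$ of $W$. Note that $\nu_\zeta=0$ for $\zeta=e^{\pm\ii\theta}$, and $\nu_\zeta>0$ for all the other zeros.

\begin{lemma}\label{lem_quad}
With $\zeta$ running over the zeros of $W$, we have $\sum_\zeta\nu_\zeta=2\gamma(n)$ and
\[
\sum_\zeta\nu_\zeta\,\zeta^{\pm k}=r^k+r^{-k}-nr^{-k},\qquad 1\le k<m.
\]
\end{lemma}
\begin{proof}
For a zero $\zeta=e^{\ii\varphi}$ we have $B'(\zeta)=-\Psi'(\varphi)/\zeta$. Set $s_k=\sum_\zeta\zeta^k/\Psi'(\varphi)$, so that $s_k=s_{-k}$. By partial fractions, for $|z|<1$,
\[
\frac1{1+B(z)}=\sum_\zeta\frac{1}{\Psi'(\varphi)(1-z/\zeta)}=\sum_{k\ge0}s_kz^k .
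\]
Hence $s_0=1$ and $s_k=0$ for $0<k<m$. As $B(1/r)=1/(n-1)$ by \eqref{eq_mu}, we also have $\sum_{l\ge m}s_lr^{-l}=-1/n$. Therefore, for $0\le k<m$,
\[
\sum_\zeta\nu_\zeta\zeta^k=nP(\theta)s_k-n\sum_{l\in\bZ}s_lr^{-|l-k|}=nP(\theta)s_k-nr^{-k}+r^k+r^{-k}.
\]
For $k=0$ this is $2\gamma(n)$, by \eqref{eq_gamma}.
\end{proof}

Let $a_k=\cos\big((k-\frac{m-1}2)\theta\big)$ and $A(z)=\sum_{k=0}^{m-1}a_kz^k$. Since $a_{k-1}+a_{k+1}=y_0a_k$ and $a_{-1}=a_m=-ua_0$, we have
\begin{equation}\label{eq_A}
(z^2-y_0z+1)A(z)=a_0W(z).
\end{equation}
Thus the zeros of $A$ are precisely the zeros of $W$ with $\nu_\zeta>0$. As $\theta<\pi/m$, we have $1/m\le\sin\frac\pi{2m}\le a_k\le1$ for $0\le k<m$. So, on the unit circle,
\[
|A(z)|^2=c_0+\sum_{k=1}^{m-1}c_k(z^k+z^{-k}),\qquad m^{-2}\le c_k\le c_0\le m .
\]

\begin{proposition}\label{prop_id}
For every curve, every $n>q+1$ and every $T(z)=\sum_{|k|<m}T_kz^k$,
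\begin{equation}\label{eq_T}
\sum_{j=1}^{2g}T(z_j)-\sum_\zeta\nu_\zeta T(\zeta)=2T_0\,(g-\gamma(n))+\sum_{0<|k|<m}T_k\,\frac{n-N_{|k|}}{r^{|k|}} .
\end{equation}
In particular,
\begin{equation}\label{eq_main}
\sum_{j=1}^{2g}|A(z_j)|^2+2\sum_{k=1}^{m-1}c_k\,\frac{N_k-n}{r^k}=2c_0\,(g-\gamma(n)).
\end{equation}
\end{proposition}
\begin{proof}
The first equality follows from \eqref{eq_weil} and Lemma \ref{lem_quad}. For the second, take $T=|A|^2$ and note that $\nu_\zeta A(\zeta)=0$ for every zero $\zeta$ of $W$.
\end{proof}

Oesterl\'e's theorem follows from \eqref{eq_main} with $n=N$.

\begin{lemma}\label{lem_mono}
The function $\gamma$ is an increasing bijection from $(q+1,\infty)$ to $(0,\infty)$, and $\gamma(n)\sim n/(r-1)$ as $n\to\infty$. If $n<n'$ have the same level $m$, then
\[
\frac{n'-n}{rm^3}\le\gamma(n')-\gamma(n)\le\frac{n'-n}{r-1}.
\]
\end{lemma}
\begin{proof}
Sum $|A|^2$ against the non-negative weights attached to $n'$. By Lemma \ref{lem_quad}, applied to both $n$ and $n'$, we get
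\[
c_0\,(\gamma(n')-\gamma(n))\ge(n'-n)\sum_{k=1}^{m-1}c_kr^{-k}.
\]
This gives the lower bound, and exchanging $n$ and $n'$ gives the upper bound. As $n$ decreases to $r^m+1$ we have $u\to1$ and $\theta\to\pi/m$. So $\gamma$ is continuous, and it tends to $0$ at $q+1$. The asymptotic formula follows from \eqref{eq_gamma}, since $\theta\to0$.
\end{proof}

From now on, given a curve of genus $g$, all the above notation refers to $n=\Oe_q(g)$. We also call $m$ the level of the curve, or of its genus.

\section{The multiplicities of the eigenvalues of an extremal curve}\label{sec_3}

In this section we determine the Weil polynomial of an extremal curve in terms of $q$ and $N$.

\begin{theorem}\label{th_mult}
Let $C$ be an extremal curve of level $m$. Then:
\begin{enumerate}
\item $N_k=N$ for $1\le k<m$;
\item each $z_j$ is a zero of $A$, and each zero $\zeta$ of $A$ occurs exactly $\nu_\zeta$ times among $z_1,\ldots,z_{2g}$;
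\item the polynomial $\Phi(X)=r^{m-1}A(X/r)/a_0$ has integer coefficients;
\item the numbers $ry_0$, $ru$ and $r^{m+1}$ are rational.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $n=N$ and $\gamma(n)=g$. All terms on the left of \eqref{eq_main} are non-negative, so they all vanish. Then the right-hand side of \eqref{eq_T} is zero for every $T$, and the choice $T(z)=A(z)/(z-\zeta)$ gives the multiplicity of $\zeta$.

As $\nu_\zeta>0$, the polynomial $\Phi$ is the product of the distinct linear factors of the Weil polynomial, whence Part 3. By solving \eqref{eq_gamma} for $ry_0=2r\cos\theta$, we see that this number is rational. Therefore, by \eqref{eq_A},
\[
X^{m+1}+ruX^m+r^muX+r^{m+1}=(X^2-ry_0X+q)\,\Phi(X)
\]
has rational coefficients.
\end{proof}

\begin{corollary}\label{cor_two}
Let $C$ be an extremal curve and let $i$ be an inner index. Then, every conjugate of $ry_i$ over $\bQ$ is of the form $ry_l$, with $l$ an inner index and $\nu(\vartheta_l)=\nu(\vartheta_i)$. In particular, $ry_i$ has degree at most two.
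\end{corollary}
\begin{proof}
The zeros of $h$ are the numbers $ry_l$, with $l$ an inner index, together with $-2r$ if $m$ is even. In the latter case $r$ is rational. The multiplicity of $ry_l$ is $\nu(\vartheta_l)$, and conjugate zeros have equal multiplicities. By \eqref{eq_psi} and \eqref{eq_nu}, $\nu(\varphi)$ is a non-constant rational function of $\cos\varphi$ of degree at most two. So it takes each value at most twice on $[0,\pi]$.
\end{proof}

\section{The level of an extremal curve}\label{sec_4}

Throughout this section $C$ is an extremal curve. By Theorem \ref{th_mult}, $u^2$ and $y_0^2$ are rational. Let $v$ be any non-archimedean valuation of $\overline\bQ$. The Newton polygon of $W$ gives the following.
\begin{itemize}
\item[$(*)$] If $v(u)\ge0$, then all zeros of $W$ have valuation $0$. If $v(u)<0$, then one zero has valuation $v(u)$, one has valuation $-v(u)$, and all the others have valuation $0$.
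\end{itemize}

\begin{lemma}\label{lem_orbit}
The numbers $ry_i$, where $i$ is an inner index and $e^{\ii\vartheta_i}$ is not a root of unity, are all conjugate over $\bQ$. If there is such an index, then $A$ has a zero of negative valuation at a place above $p$.
\end{lemma}
\begin{proof}
Fix a valuation $v$ above $p$, and assume that $\zeta=e^{\ii\vartheta_i}$ is not a root of unity. The number $\alpha=r\zeta$ is a Frobenius eigenvalue. Hence $\zeta$ is integral at all places not above $p$, and its conjugates have the form $\pm\alpha'/r$, with $\alpha'$ conjugate to $\alpha$. They all have modulus one, so by Kronecker's theorem $\zeta$ is not an algebraic integer.

Therefore $v(\alpha'/r)<0$ for some conjugate $\alpha'$ of $\alpha$. Now $\alpha'/r$ is a zero of $A$, and by $(*)$ it does not depend on $i$. Finally, $ry_i=\alpha+q/\alpha$ is conjugate to $\alpha'+q/\alpha'$.
\end{proof}

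\begin{lemma}\label{lem_torsion}
If $m\ge5$ and $u>0$, then $e^{\ii\vartheta_i}$ is not a root of unity for any inner index $i$.
\end{lemma}
\begin{proof}
Assume that $\zeta=e^{\ii\vartheta_i}$ is a root of unity. We have $1+\zeta^{m+1}=-u\zeta(1+\zeta^{m-1})$, and both sides are non-zero since $\zeta^2\ne1$. So $u^2=|1-\omega|^2/|1-\omega'|^2$ for some roots of unity $\omega,\omega'\ne1$.

Recall that $|1-\omega|^2$ is a unit, unless the order of $\omega$ is a prime power $\ell^k$. In that case it has valuation $2/(\ell^{k-1}(\ell-1))$ at every place above $\ell$, where $v(\ell)=1$, and valuation $0$ elsewhere. For the orders $2,3,4$ we have $|1-\omega|^2=4,3,2$. For all other prime powers the valuation lies strictly between $0$ and $1$.

If the last case occurs for one of $\omega,\omega'$, then it occurs for the other with the same $\ell$ and the same valuation, because $u^2$ is rational. This gives $u^2=1$, a contradiction. Hence $u^2$ is a quotient of two elements of $\{1,2,3,4\}$. As $qu^2$ is a rational square and $q$ is a prime power, $u^2\neq2/3$. Thus, in lowest terms,
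\[
u^2=s/s'\in\{1/4,\ 1/3,\ 1/2,\ 3/4\}.
\]

By Theorem \ref{th_mult}, $t=y_0/u$ is rational. By $(*)$, $v(y_0)\ge\min\{0,v(u)\}$ for every $v$, so $s'y_0^2=st^2$ is an integer. Since $s\in\{1,3\}$, it follows that $t$ is an integer. Now $0<\theta<\pi/5$ gives $2.6<y_0^2<4$, and the only number of the form $t^2/4$, $t^2/3$, $t^2/2$ or $3t^2/4$ in this interval is $3$. Therefore $\theta=\pi/6$. This contradicts $\frac\pi{m+1}<\theta<\frac\pi m$.
\end{proof}

\begin{corollary}\label{cor_56}
If $m\ge5$ and $u>0$, then $m\in\{5,6\}$ and $\nu(\vartheta_1)=\nu(\vartheta_2)$.
\end{corollary}
\begin{proof}
By the previous two lemmas, the $\lfloor(m-1)/2\rfloor$ numbers $ry_i$, with $i$ an inner index, are conjugate. Now apply Corollary \ref{cor_two}.
\end{proof}

We treat the two remaining levels separately.

\begin{lemma}\label{lem_6}
There is no extremal curve with $m=6$ and $u>0$.
\end{lemma}
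\begin{proof}
Here $r$ and $y_0$ are rational. The coefficients of the monic polynomial $A/a_0$ are
\[
1,\qquad \frac{y_0-1}{y_0^2-y_0-1},\qquad \frac1{y_0^2-y_0-1}.
\]
Since $X^2-X-1$ has no zero modulo $2$ or $3$, these numbers are integral at $2$ and at $3$ for every rational $y_0$. By Lemmas \ref{lem_orbit} and \ref{lem_torsion} we get $p\ge5$, whence $R=r+1/r\ge5.2$.

From \eqref{eq_nu} we have
\[
\frac{\nu(\vartheta_2)}{\nu(\vartheta_1)}=\left(1+\frac{y_1-y_2}{y_0-y_1}\cdot\frac{R-y_0}{R-y_2}\right)\frac{\Psi'(\vartheta_1)}{\Psi'(\vartheta_2)} .
\]
By \eqref{eq_nodes}, $0<y_1<y_0<1.81$ and $-1.74<y_2<-1.24$. So the first factor exceeds $1+\frac{1.24}{1.81}\cdot\frac{3.39}{6.94}>\frac43$. Since $\sin\vartheta_2>1/2$, the second factor exceeds $6/8$ by \eqref{eq_psibound}. Thus $\nu(\vartheta_2)>\nu(\vartheta_1)$, against Corollary \ref{cor_56}.
\end{proof}

\begin{lemma}\label{lem_5}
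There is no extremal curve with $m=5$ and $u>0$.
\end{lemma}
\begin{proof}
Set $K=1/(y_0^2-2)$ and $S=rKy_0$. As $\pi/6<\theta<\pi/5$, we have $K>1$ and $S>0$. Moreover,
\[
\Phi(X)=X^4+SX^3+2qKX^2+qSX+q^2,\qquad S^2=qK(2K+1),
\]
so $S$ and $2qK$ are integers. The first three power sums of the zeros of $\Phi$ are
\[
\tau_1=-S,\qquad\tau_2=qK(2K-3),\qquad\tau_3=-qS(2K^2-5K+3).
\]
By Corollary \ref{cor_56} the Weil polynomial is a power $\Phi^l$, and then $N_k=q^k+1-l\tau_k$. From $N_1=N_2=N_3$ we get $\tau_3-(q+1)\tau_2+q\tau_1=0$, that is,
\begin{equation}\label{eq_five}
(q+1)K(3-2K)=S(2K^2-5K+4).
\end{equation}
The right-hand side is positive, so $1<K<3/2$. Hence $d=3q-2qK$ is an integer with $0<d<q$, and
\[
E=d^2/q=2S^2-12q+7d
\]
is a positive integer. By squaring \eqref{eq_five} we obtain
\[
E\,(1+1/q)^2=(2+1/K)(2K^2-5K+4)^2 .
\]
For $1<K<3/2$ we have $7/8\le2K^2-5K+4<1$. Therefore
\[
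49/24<E\,(1+1/q)^2<3,
\]
and $E\in\{1,2\}$. If $E=1$, then $q=d^2\ge4$ and the lower bound fails. If $E=2$, then $q=d^2/2$ is an odd power of $2$. We have $q>2$ since $d<q$, and $q<128$ by the lower bound. For $q=8$ and $q=32$ we find $S^2=35$ and $S^2=165$, and neither is a square.
\end{proof}

\begin{proof}[Proof of the Main Theorem, Part 1]
The assumption $N>q^2+1$ means that $m\ge4$. If $m=4$, then $N\le q^{5/2}+1$, and $q$ is a square because $r^5$ is rational.

If $m\ge5$, then $u=0$ by Corollary \ref{cor_56} and Lemmas \ref{lem_6} and \ref{lem_5}. So $\theta=\pi/(m+1)$, and $y_0^2$ is a rational algebraic integer in $[3,4)$. Hence $y_0^2=3$, $m=5$ and $N=q^3+1$. Since $ry_0=\sqrt{3q}$ is rational, $q$ is an odd power of $3$. The Ree curve over $\bF_q$ is extremal with the same $N$, so it has the same Weil polynomial as $C$ by Theorem \ref{th_mult}.
\end{proof}

\section{The eigenvalues of a curve with small defect}\label{sec_5}

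From now on $q$ is fixed and $g\to\infty$. We set $M=r^m$. By Lemma \ref{lem_mono}, $n\sim(r-1)g$, and $g\asymp M$. Implied constants may depend on $q$ and on the other fixed parameters. Let
\[
f(\varphi)=\frac{r-1}2\,\big(P(0)-P(\varphi)\big)=1-(r-1)\sum_{k\ge1}r^{-k}\cos k\varphi ,
\]
and let $\mu$ be the probability measure $f(\varphi)\,d\varphi/\pi$ on $[0,\pi]$.

The next result is an approximate form of Theorem \ref{th_mult}, in which the multiple eigenvalues are replaced by very short clusters.

\begin{proposition}\label{prop_cluster}
Fix $0<\eta<\pi/2$, $0<\kappa<1$ and $(1+\kappa)/2<\sigma<1$, and set $w=M^{\sigma-1}$. Let $C$ be a curve with defect $\delta\le g^\kappa$. Then, uniformly for $\vartheta_i\in[\eta,\pi-\eta]$,
\[
\#\{j\le g:|\varphi_j-\vartheta_i|\le w\}=(1+o(1))\,\frac{2g}m\,f(\vartheta_i).
\]
\end{proposition}
\begin{proof}
Since $\gamma(n)=g$ and $n=N+\delta$, Eq.~\eqref{eq_main} reads
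\[
\sum_{j}|A(z_j)|^2+2\sum_{k=1}^{m-1}c_k\frac{N_k-N}{r^k}=2\delta\sum_{k=1}^{m-1}\frac{c_k}{r^k}=O(m\delta).
\]
All terms on the left are non-negative, and $c_k\ge m^{-2}$. Hence
\begin{equation}\label{eq_small}
\sum_j|A(z_j)|^2=O(m\delta),\qquad\sum_{k=1}^{m-1}\frac{|n-N_k|}{r^k}=O(m^3\delta).
\end{equation}

For large $g$ we have $\theta<\eta$, so $\zeta=e^{\ii\vartheta_i}$ is a zero of $A$. As $|W'(\zeta)|=|1+u\zeta|\,\Psi'(\vartheta_i)\ge m\sin\eta$, Eq.~\eqref{eq_A} gives $|A'(\zeta)|\ge\frac14\sin\eta$. On the unit circle, consider
\[
T(z)=\left|\frac{A(z)}{(z-\zeta)A'(\zeta)}\right|^2 .
\]
This is a Laurent polynomial of degree $m-2$, equal to $1$ at $\zeta$ and to $0$ at the other zeros of $A$. On the closed unit disc we have $|A'|\le m^2$ and $|A''|\le m^3$. So $T$ and its coefficients are $O(m^4)$, and \eqref{eq_T} and \eqref{eq_small} yield
\[
\sum_{j=1}^{2g}T(z_j)=\nu(\vartheta_i)+O(m^7\delta).
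\]

If the argument of $z_j$ is within $w$ of $\vartheta_i$, then $T(z_j)=1+O(m^3w)=1+o(1)$. By \eqref{eq_small}, all the other $z_j$ together contribute $O(m\delta/w^2)$. Since $\kappa<\kappa+2-2\sigma<1$, both $m^7\delta$ and $m\delta/w^2$ are $o(g/m)$.

Finally, $f$ is bounded away from zero on $[\eta,\pi-\eta]$. As $\theta\to0$, it follows from \eqref{eq_psibound} and \eqref{eq_nu} that $\nu(\vartheta_i)=(1+o(1))\,2gf(\vartheta_i)/m$.
\end{proof}

\begin{corollary}\label{cor_limit}
Let $0<\kappa<1$. Along any sequence of curves with $g\to\infty$ and $\delta\le g^\kappa$, the distribution of the angles $\varphi_1,\ldots,\varphi_g$ converges weakly to $\mu$.
\end{corollary}
\begin{proof}
By \eqref{eq_psibound}, consecutive $\vartheta_i$ in $[\eta,\pi-\eta]$ are at distance $(1+o(1))2\pi/m$. So the clusters in Proposition \ref{prop_cluster} are disjoint, and their contribution converges to the restriction of $\mu$ to $[\eta,\pi-\eta]$. The proportion of the remaining angles tends to $1-\mu([\eta,\pi-\eta])$, which is arbitrarily small for small $\eta$.
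\end{proof}

\begin{lemma}\label{lem_energy}
Let
\[
I=\iint\log|2r\cos\varphi-2r\cos\psi|\,d\mu(\varphi)\,d\mu(\psi),\qquad J=\frac1\pi\int_0^\pi f(\varphi)^2\,d\varphi .
\]
Then $I=(1-\kappa_q)J\log r$.
\end{lemma}
\begin{proof}
We have the expansion, convergent in $L^2$,
\[
\log|2\cos\varphi-2\cos\psi|=-\sum_{k\ge1}\frac2k\cos k\varphi\cos k\psi .
\]
Since $\int\cos k\varphi\,d\mu=-\frac12(r-1)r^{-k}$, we get $I=\log r-\frac12(r-1)^2\log\frac q{q-1}$. By Parseval's identity, $J=1+\frac{(r-1)^2}{2(q-1)}=\frac{3r+1}{2(r+1)}$.
\end{proof}

\section{The genera of the curves with small defect}\label{sec_6}

We say that a genus $g$ is {\em $\kappa$-exceptional} if some curve of genus $g$ has defect at most $g^\kappa$.

The idea of this section is the following. When the genus changes a little, the angles $\vartheta_i$ move a little. For a suitable change, they move by more than the length of the clusters, but still by a negative power of $g$. The real Weil polynomials of the two curves then have many pairs of zeros that are distinct and very close. This is incompatible with the integrality of their coefficients.

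\begin{theorem}\label{th_gap}
Let $0<\kappa<\kappa_q$ and $(1+\kappa)/2<a<b<(1+\kappa_q)/2$. Then, there are only finitely many pairs $(g,g')$ of $\kappa$-exceptional genera of the same level such that $g^a\le g'-g\le g^b$.
\end{theorem}
\begin{proof}
Assume that there is a sequence of such pairs with $g\to\infty$, and let $C$ and $C'$ be corresponding curves. The quantities attached to $C'$ are denoted by $n'$, $u'$, $\vartheta'_i$, $\varphi'_k$ and $x'_k$. We write $\Psi_u$ to show the dependence of $\Psi$ on $u$. Fix $0<\eta<\pi/2$ and $(1+\kappa)/2<\sigma<a$, and set $w=M^{\sigma-1}$.

We first compare $\vartheta_i$ and $\vartheta'_i$. By \eqref{eq_mu}, $u-u'\asymp(n'-n)/M$. So Lemma \ref{lem_mono} gives
\[
M^{a-1}\ll u-u'\ll m^3M^{b-1}.
\]
Let $\vartheta_i\in[\eta,\pi-\eta]$. For $\varphi$ in this interval, the absolute value of
\[
\frac{\partial\Psi_u(\varphi)}{\partial u}=-\frac{2\sin\varphi}{|1+ue^{\ii\varphi}|^2}
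\]
lies between $\frac12\sin\eta$ and $2/\sin\eta$, for all $u\in[0,1)$. As $\Psi_{u'}(\vartheta'_i)=\Psi_u(\vartheta_i)$, it follows that
\[
|\Psi_{u'}(\vartheta_i)-\Psi_{u'}(\vartheta'_i)|\asymp u-u' .
\]
The lower bound in \eqref{eq_psibound} shows that $\vartheta'_i\in[\eta/2,\pi-\eta/2]$ for large $g$. Then both bounds give $|\vartheta_i-\vartheta'_i|\asymp(u-u')/m$. Thus, for large $g$,
\[
2w<|\vartheta_i-\vartheta'_i|\le M^{b-1+o(1)}.
\]

Call a pair $(j,k)$, with $j\le g$ and $k\le g'$, {\em close} if $|\varphi_j-\vartheta_i|\le w$ and $|\varphi'_k-\vartheta'_i|\le w$ for some $i$ with $\vartheta_i\in[\eta,\pi-\eta]$. For a close pair we have
\begin{equation}\label{eq_close}
0<|x_j-x'_k|\le M^{b-1+o(1)}.
\end{equation}
We apply Proposition \ref{prop_cluster}, with $\eta/2$ in place of $\eta$, to both curves. The number of close pairs is then
\begin{equation}\label{eq_count}
Z=(1+o(1))\frac{4gg'}{m^2}\sum_{\eta\le\vartheta_i\le\pi-\eta}f(\vartheta_i)^2=(1+o(1))\frac{2gg'}m\,J_\eta,
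\end{equation}
where $J_\eta=\frac1\pi\int_\eta^{\pi-\eta}f(\varphi)^2\,d\varphi$.

Now consider the product
\[
\Delta=\prod_{(j,k):\ x_j\ne x'_k}(x_j-x'_k).
\]
It is a non-zero algebraic integer. Every automorphism of $\overline\bQ$ permutes the zeros of each real Weil polynomial and preserves their multiplicities, so it fixes $\Delta$. Therefore $\Delta\in\bZ$ and $\log|\Delta|\ge0$.

Fix $L>0$ and set $\Lambda(x,x')=\max\{\log|x-x'|,-L\}$, which is a continuous function. Let $Z_0$ be the number of pairs with $x_j=x'_k$. By \eqref{eq_close},
\[
0\le\log|\Delta|\le\sum_{j,k}\Lambda(x_j,x'_k)+LZ_0+Z\big(L+(b-1+o(1))\,m\log r\big).
\]
We divide by $gg'$ and pass to the limit. By Corollary \ref{cor_limit}, the distribution of the pairs $(\varphi_j,\varphi'_k)$ converges weakly to $\mu\times\mu$. The diagonal is closed and has measure zero, so $Z_0=o(gg')$. Taking \eqref{eq_count} into account, we get
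\[
2(1-b)J_\eta\log r\le\iint\Lambda(2r\cos\varphi,2r\cos\psi)\,d\mu(\varphi)\,d\mu(\psi).
\]
Letting $L\to\infty$ and $\eta\to0$, we obtain $2(1-b)J\log r\le I$. By Lemma \ref{lem_energy}, this means that $b\ge(1+\kappa_q)/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem, Part 2]
Choose $a$ and $b$ as in Theorem \ref{th_gap}, with $b-a>(\kappa_q-\kappa)/2-\varepsilon$. For large $m$, the genera of level $m$ lie in an interval $[\beta M,\beta'M]$, where $\beta,\beta'>0$ depend only on $q$. We cover it by $O(M^{1-b})$ intervals of length $(\beta M)^b$.

By Theorem \ref{th_gap}, two $\kappa$-exceptional genera of level $m$ in the same small interval differ by less than $(\beta'M)^a$. Hence there are $O(M^{1-b+a})$ such genera of level $m$. By summing over the levels with $r^m=O(G)$, we find that the number of $\kappa$-exceptional $g\le G$ is $O(G^{1-b+a})$. For every other $g$ we have $N_q(g)<\Oe_q(g)-g^\kappa$.
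\end{proof}

\section{Feasible parameters}\label{sec_7}

By the Main Theorem, the extremal curves not covered by the bounds of Weil and Ihara have the zeta function of a Ree curve, or have level four over a field of square order. The conditions of Theorem \ref{th_mult} do not exclude level four. For example, for $q=9$ and $n=208$ we find $m=4$, $u=1/15$, $y_0=8/5$ and $\gamma(n)=57$. The corresponding real Weil polynomial would be $(X+2)^{36}(X+6)^{21}$, which does give $N_1=N_2=N_3=208$.

\begin{problem*}
Decide whether an extremal curve of level four exists.
\end{problem*}

The proof of Theorem \ref{th_gap} needs two curves, because the eigenvalues within a cluster of a single curve might coincide. For this reason we have shown only that the exceptional genera are sparse, and not that they are finite in number. We expect that the stronger statement is true.

\begin{conjecture*}
For every prime power $q$ and every $0<\kappa<\kappa_q$, there are only finitely many $\kappa$-exceptional genera.
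\end{conjecture*}

\end{document}
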